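# Chern–Simons bundles from a cylinder, a pair of pants and a disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreiro Pérez proved that the Chern–Simons invariants of mapping tori form an $\mathrm{Aut}^+P$-equivariant differential character on the space of connections of a principal bundle $P$. They are therefore the holonomies of an equivariant circle bundle. We give a short proof in full generality by applying the Stokes formula for the Chern–Simons invariant to three explicit connections.

## 1. The theorem

### Chern–Simons invariants

Let $G$ be a Lie group and $p$ an invariant symmetric $r$-linear form on its Lie algebra. Write $p(F)=p(F,\dots,F)$.

A *Chern–Simons invariant* for $p$ assigns a number $\mathrm{CS}(B)\in\mathbb R/\mathbb Z$ to each connection $B$ on a principal $G$-bundle over a closed oriented $(2r-1)$-manifold. It must be invariant under oriented isomorphisms, additive under disjoint union, and odd under reversal of orientation. It must also satisfy
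$$
\mathrm{CS}(B|_{\partial W})=\int_W p(F_B) \pmod{\mathbb Z} \tag{S}
$$
for every connection $B$ over a compact oriented $2r$-manifold $W$.

The standard example is due to Cheeger and Simons [CS, Theorem 2.2]. Suppose that $G$ has finitely many components and that $\Upsilon\in H^{2r}(BG;\mathbb Z)$ has the same real class as $p$. They attach to every connection $B$ a homomorphism $\xi_B$ from smooth $(2r-1)$-cycles of the base to $\mathbb R/\mathbb Z$. It is natural under bundle maps and satisfies $\xi_B(\partial u)=\int_u p(F_B)$. Evaluation on the fundamental cycle defines $\mathrm{CS}(B)$, and (S) is the case $u=[W]$. This is the invariant used in [FP2].

### Connections and mapping tori

Fix a Chern–Simons invariant and a principal $G$-bundle $P\to M$, where $M$ is closed and oriented of dimension $2r-2$. Let $\mathcal A$ be the affine space of connections on $P$.

Let $\mathcal G=\mathrm{Aut}^+P$ be the group of automorphisms of $P$ preserving the orientation of $M$, with its usual Fréchet Lie group structure. It acts smoothly and affinely on $\mathcal A$ by $\phi A=(\phi^{-1})^*A$. Its Lie algebra consists of the $G$-invariant vector fields $X$ on $P$, and $\exp(tX)$ is the flow of $X$. As in [FP2], $X_{\mathcal A}$ denotes the generator of the action of $\exp(-tX)$.

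A smooth map $f$ from a finite-dimensional manifold $Z$ to $\mathcal A$ defines a connection $A^f$ on $P\times Z\to M\times Z$. It equals $f(z)$ on $P\times\{z\}$ and vanishes on vectors tangent to $Z$.

For $\phi\in\mathcal G$, the mapping torus
$$
P_\phi=(P\times\mathbb R)\big/\big((y,t)\sim(\phi y,t+1)\big)
$$
is a principal $G$-bundle over a closed oriented $(2r-1)$-manifold. Let $\mathcal C^\phi$ be the set of piecewise smooth paths $\gamma:[0,1]\to\mathcal A$ with $\gamma(1)=\phi\gamma(0)$. Call $\gamma$ *regular* if its extension to $\mathbb R$ by $\gamma(t+1)=\phi\gamma(t)$ is smooth. In that case $A^\gamma$ descends to a connection $A^\gamma_\phi$ on $P_\phi$, and we put
$$
\Xi(\phi,\gamma)=\mathrm{CS}(A^\gamma_\phi).
$$
Any path in $\mathcal C^\phi$ can be made regular by reparametrizing it to pause at its ends and corners. This defines $\Xi$ on all of $\mathcal C^\phi$; Step 1 below shows that the choice of reparametrization does not matter.

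Define a 2-form $\omega$ and functions $\mu_X$ on $\mathcal A$ by
$$
\omega_A(a,b)=-r(r-1)\int_M p(a,b,F_A,\dots,F_A),\qquad
\mu_X(A)=r\int_M p(A(X),F_A,\dots,F_A),
$$
with $\omega=0$ if $r=1$. Their sum is the integrated equivariant characteristic form $\varpi^p_P$ of [FP2]. The sign of $\omega$ is explained after (1).

**Theorem.**

**(a)** *The form $\omega+\mu$ is $\mathcal G$-equivariant, and it is closed in the Cartan model: $d\omega=0$ and $\iota_{X_{\mathcal A}}\omega=d\mu_X$. The map $\Xi$ is a $\mathcal G$-equivariant differential character with equivariant curvature $\omega+\mu$. That is, the following identities hold in $\mathbb R/\mathbb Z$, where $*$ is concatenation and $\bar\zeta$ is $\zeta$ reversed.*

- **(i)** *$\Xi(\psi\phi,\gamma*\gamma')=\Xi(\phi,\gamma)+\Xi(\psi,\gamma')$ for $\gamma\in\mathcal C^\phi$ and $\gamma'\in\mathcal C^\psi$ with $\gamma'(0)=\gamma(1)$.*
- **(ii)** *$\Xi(\phi,\bar\zeta*\gamma*\phi\zeta)=\Xi(\phi,\gamma)$ for $\gamma\in\mathcal C^\phi$ and any path $\zeta$ starting at $\gamma(0)$.*
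- **(iii)** *$\Xi(e,\gamma)=\int_\sigma\omega$ if the loop $\gamma$ bounds the 2-chain $\sigma$.*
- **(iv)** *$\Xi(\exp X,\ t\mapsto\exp(tX)A)=\mu_X(A)$.*

**(b)** *There is a $\mathcal G$-equivariant $U(1)$-bundle over $\mathcal A$ with an invariant connection whose equivariant holonomy is $\Xi$. It is unique up to equivariant connection-preserving isomorphism, and its equivariant curvature is $\omega+\mu$.*

Having equivariant holonomy $\Xi$ means that every horizontal lift $\tilde\gamma$ of $\gamma\in\mathcal C^\phi$ satisfies $\tilde\gamma(1)=\phi\tilde\gamma(0)\cdot e^{2\pi i\,\Xi(\phi,\gamma)}$.

## 2. Previous work and what is new

For the Cheeger–Simons invariant, (a) is the main theorem of Ferreiro Pérez [FP2], and (b) is its principal consequence.

Over surfaces, the bundle goes back to Ramadas, Singer and Weitsman [RSW] for $SU(2)$. Freed [F] and Gomi [G] treated compact groups, and [AHJMM, §3] reviews the lift of diffeomorphisms. In general dimension there are two earlier routes.

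- **Fibre integration.** The construction of [FP1] integrates differential characters along fibres over infinite-dimensional bases. A version for moduli stacks appears in [FSS].
- **The proof in [FP2].** This is the simplest earlier proof of the full theorem that I know. It passes to the bundle of connections $J^1P/G$ and chooses a manifold $E$ on which $\langle\phi,\psi\rangle$ acts freely. A comparison lemma then computes $\Xi$ from cycles in $(J^1P/G\times E)/\langle\phi,\psi\rangle$. Property (iv) is reduced to an infinitesimal statement and proved with a variation formula. Closedness comes from equivariant Chern–Weil theory, and (b) from separate reconstruction and classification theorems.

The contribution here is a proof that needs none of these tools. Three applications of (S) give the three identities that describe the bundle:

| Parameter surface | Identity obtained |
|---|---|
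| cylinder | invariance of the connection |
| pair of pants | group law |
| disc | moment map |

Both parts of the theorem are then read off from one formula, (3).

Several ideas are borrowed. Formula (3), as a way to define the lifted action, is from [FP1, FP2]. The cylinder is the classical way to vary a Chern–Simons invariant. Following Witten [W], Diaconescu, Freed and Moore [DFM, §6] and Belov and Moore [BM, §4.2.1] used a pair of pants to prove the cocycle law for abelian gauge transformations. Step 2 gives a two-chart version that works for noncommuting automorphisms moving the base, and on which $p(F)$ vanishes identically.

The proof also gives slightly more than [FP2]. It applies to every invariant satisfying the axioms above. For example, $\frac12 w_2w_3$ on 5-manifolds, with $G$ trivial and $p=0$, satisfies them but comes from no class in $H^6(BG;\mathbb Z)$. In addition, Step 3 proves (iv) for all smooth paths in $\mathcal G$ starting at $e$, which shows directly that the lifted action is jointly smooth.

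## 3. Proof

Identities involving $\Xi$, or the function $\alpha$ defined below, are taken modulo $\mathbb Z$. Since $\dim M$ is even, the position of $M$ in a product does not affect orientations.

For $f:Z\to\mathcal A$, the curvature of $A^f$ is $F_{f(z)}+\sum_i dz^i\wedge\partial_i f$. Expanding $p$ and integrating over $M$ gives
$$
\int_M p(F_{A^f})=f^*\omega. \tag{1}
$$
The minus sign in $\omega$ comes from $ds\wedge a\wedge dt\wedge b=-ds\wedge dt\wedge a\wedge b$. (Equation (1) is the definition of $\omega$ used in [FP2]; the coordinate expression printed in its arXiv version has the opposite sign.)

Chern–Weil forms are closed and $M$ has no boundary, so (1) gives $d\omega=0$. Fix a smooth 1-form $\lambda$ with $d\lambda=\omega$. For instance, given any $A_0\in\mathcal A$, the Poincaré lemma provides
$$
\lambda_A(a)=\int_0^1 s\,\omega_{A_0+s(A-A_0)}(A-A_0,a)\,ds.
$$

### Step 1. The cylinder

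Let $\gamma_0,\gamma_1\in\mathcal C^\phi$ be regular, and put $f(s,t)=(1-s)\gamma_0(t)+s\gamma_1(t)$. Since $\phi$ acts affinely, $f(s,t+1)=\phi f(s,t)$. Hence $A^f$ descends to $[0,1]\times P_\phi$. By (S), (1) and Stokes' theorem on the square,
$$
\Xi(\phi,\gamma_1)-\Xi(\phi,\gamma_0)=\int_{[0,1]^2}f^*\omega
=\int_{\gamma_1}\lambda-\int_{\gamma_0}\lambda-\int_\zeta(\phi^*\lambda-\lambda), \tag{2}
$$
where $\zeta$ is the segment from $\gamma_0(0)$ to $\gamma_1(0)$.

If the two paths start at the same point, the last integral vanishes. So there is a function $\alpha_\phi:\mathcal A\to\mathbb R/\mathbb Z$ such that
$$
\boxed{\ \Xi(\phi,\gamma)=\int_\gamma\lambda-\alpha_\phi(\gamma(0))\ } \tag{3}
$$
for all regular $\gamma$. The right side is unchanged by reparametrization. Thus $\Xi$ is well defined, and (3) holds, on all of $\mathcal C^\phi$.

For arbitrary starting points, (2) now says that the increment of $\alpha_\phi$ along any segment $\zeta$ is $\int_\zeta(\phi^*\lambda-\lambda)$. Hence $\alpha_\phi$ is smooth and
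$$
d\alpha_\phi=\phi^*\lambda-\lambda. \tag{4}
$$

### Step 2. The pair of pants

We prove that
$$
\alpha_{\psi\phi}(A)=\alpha_\phi(A)+\alpha_\psi(\phi A). \tag{5}
$$

Put $g_0=e$, $g_1=\phi$ and $g_2=\psi\phi$. Choose a smooth path $c:\mathbb R\to\mathcal A$ with $c(x)=g_kA$ whenever $|x-k|\le\frac13$, for $k=0,1,2$. Let $V_k\subset\mathbb C$ be the open disc of radius $\frac13$ about $k$, and set
$$
U_\pm=\{\pm\operatorname{Im}z>0\}\cup V_0\cup V_1\cup V_2 .
$$
The intersection $U_+\cap U_-$ is the disjoint union of the three discs. Glue $P\times U_+$ to $P\times U_-$ by identifying their $P$-coordinates according to
$$
y_+=g_k\,y_-\qquad\text{over }V_k.
$$

Give $P\times U_+$ the connection defined by the map $z\mapsto c(\operatorname{Re}z)$. Give $P\times U_-$ the connection defined by the constant map $z\mapsto A$. These agree over $V_k$, because $g_k^*(g_kA)=A$. The first is pulled back from $M\times\mathbb R$ and the second from $M$. Both of those manifolds have dimension less than $2r$, so **the glued connection has $p(F)=0$.**

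Let $C_{01}$, $C_{12}$, $C_{02}$ be the clockwise circles whose diameters are the real intervals $[\frac14,\frac34]$, $[\frac54,\frac74]$, $[0,2]$. They bound a pair of pants $\Sigma$, which we orient so that $\partial\Sigma=C_{02}-C_{01}-C_{12}$. It meets the real axis only inside the $V_k$, so $\Sigma\subset U_+\cup U_-$. Over $\Sigma$ we therefore have a $G$-bundle with connection whose base $W$ is a compact $M$-bundle over $\Sigma$. The manifold $W$ is oriented because the $g_k$ preserve the orientation of $M$.

To identify the boundary, traverse $C_{jk}$ from its leftmost point. Use the coordinate $y_+$ on its upper half and $g_ky_-$ on its lower half. These coordinates agree near the rightmost point, which lies in $V_k$. On returning to the leftmost point, which lies in $V_j$, we have $g_ky_-=g_kg_j^{-1}y_+$. So the bundle over $C_{jk}$ is the mapping torus of $g_kg_j^{-1}$. Its connection is given by a regular path $\gamma_{jk}$ that follows $c$ from $g_jA$ to $g_kA$ and then rests.

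Now (S) gives
$$
\Xi(\psi\phi,\gamma_{02})=\Xi(\phi,\gamma_{01})+\Xi(\psi,\gamma_{12}).
$$
Since also $\int_{\gamma_{02}}\lambda=\int_{\gamma_{01}}\lambda+\int_{\gamma_{12}}\lambda$, formula (3) yields (5).

### Step 3. The disc

Let $\phi_t$, $0\le t\le1$, be a smooth path in $\mathcal G$ with $\phi_0=e$, and put $X_t=(d\phi_t)^{-1}\dot\phi_t$. We prove that
$$
\Xi(\phi_1,\ t\mapsto\phi_tA)=\int_0^1\mu_{X_t}(A)\,dt. \tag{6}
$$

Both sides are unchanged by reparametrization, so assume that $\phi_t$ is constant near $t=0$ and near $t=1$. The map $(y,t)\mapsto(\phi_ty,t)$ induces an oriented isomorphism $P\times\mathbb R/\mathbb Z\to P_{\phi_1}$. It pulls the mapping torus connection back to $A+u_t\,dt$, where
$$
u_t=(\phi_tA)(\dot\phi_t)=A(X_t).
$$

Write the points of the unit disc $D$ as $se^{2\pi it}$. Choose a smooth function $h(s)$ that vanishes near $0$ and has $h(1)=1$. Then $B=A+h(s)u_t\,dt$ extends our connection to $P\times D$, and
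$$
F_B=F_A+h(s)\,d_Au_t\wedge dt+h'(s)\,u_t\,ds\wedge dt .
$$
A form of top degree on $M\times D$ must contain $ds$. So every nonzero term of $p(F_B)$ uses the last summand exactly once. That summand contains $dt$, which excludes the middle one. Therefore
$$
p(F_B)=r\,p(u_t,F_A,\dots,F_A)\wedge h'(s)\,ds\wedge dt,
$$
and (S) gives (6).

### Part (a)

Each of the four identities follows at once.

- **(i)** follows from (3) and (5).
- **(ii)** In (3), replacing $\gamma$ by $\bar\zeta*\gamma*\phi\zeta$ adds $\int_\zeta(\phi^*\lambda-\lambda)$ to the integral. By (4), it adds the same amount to $\alpha_\phi(\gamma(0))$.
- **(iii)** By (5), $\alpha_e=0$. Hence $\Xi(e,\gamma)=\int_\gamma\lambda=\int_\sigma\omega$.
- **(iv)** is (6) for $\phi_t=\exp(tX)$.

The equivariance of $\omega+\mu$ means that $\phi^*\omega=\omega$ and $\mu_{\phi_*X}(\phi A)=\mu_X(A)$. Both hold by change of variables in $\int_M$.

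We have already seen that $d\omega=0$. From (3) and (iv),
$$
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\alpha_{\exp(-\varepsilon X)}=\lambda(X_{\mathcal A})+\mu_X. \tag{7}
$$
Differentiating (4) along $\phi=\exp(-\varepsilon X)$ therefore gives $d\iota_{X_{\mathcal A}}\lambda+d\mu_X=L_{X_{\mathcal A}}\lambda$. By Cartan's formula, this is $d\mu_X=\iota_{X_{\mathcal A}}\omega$.

### Part (b)

*Existence.* On $\mathcal U=\mathcal A\times U(1)$ put
$$
\phi\cdot(A,w)=\big(\phi A,\ w\,e^{2\pi i\alpha_\phi(A)}\big),\qquad \Theta=w^{-1}dw-2\pi i\lambda .
$$
This is an action by (5), and it preserves the connection $\Theta$ by (4). Parallel transport along $\gamma$ multiplies $w$ by $\exp(2\pi i\int_\gamma\lambda)$, so the equivariant holonomy is $\Xi$ by (3). The two components of the equivariant curvature are $\frac{i}{2\pi}d\Theta=\omega$ and, by (7), $-\frac{i}{2\pi}\Theta(X_{\mathcal U})=\mu_X$.

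*Smoothness of the action.* For $\phi$ in a convex chart of $\mathcal G$ about $e$, let $\phi_t$ be the straight path in that chart from $e$ to $\phi$. By (3) and (6),
$$
\alpha_\phi(A)=\int_0^1\Big(\lambda\big(\partial_t(\phi_tA)\big)-\mu_{X_t}(A)\Big)dt,
$$
which is smooth in $(\phi,A)$. Each $\alpha_\psi$ is smooth by Step 1, so (5) gives smoothness near $\{\psi\}\times\mathcal A$ for every $\psi\in\mathcal G$.

*Uniqueness.* Let $\mathcal U'$ be another equivariant bundle with invariant connection and equivariant holonomy $\Xi$. The $U(1)$-bundle of fibrewise isomorphisms $\mathcal U\to\mathcal U'$ then has zero equivariant holonomy. For $\phi=e$, this says that parallel transport is independent of the path, so there is a global parallel section $\tau$. For general $\phi$, applying it to the horizontal lift $\tau\circ\gamma$ gives $\tau(\phi A)=\phi\,\tau(A)$. Thus $\tau$ is an equivariant connection-preserving isomorphism. ∎

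The proof works for any primitive $\lambda$ of $\omega$. If $\lambda$ is the integrated transgression form relative to a background connection, then $(\mathcal U,\Theta)$ is exactly the Chern–Simons bundle of [FP2].
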